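\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[A transfer identity for covariants]{Ramification of modules of covariants\\
by a transfer identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\newcommand{\GF}{\mathcal{H}}
\newcommand{\gotP}{\mathfrak{P}}
\newcommand{\gotp}{\mathfrak{p}}
\newcommand{\gota}{\mathfrak{a}}

\begin{document}

\begin{abstract}
Consider a finite group $G$ acting on a normal graded algebra $A$ over a field of any
characteristic, and a subgroup $H<G$. Broer and Chuai based their theory of modules of
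covariants on a ramification theorem, which compares $G$ with $H$ by means of inertia
subgroups. We derive that theorem from one explicit identity for the transfer, without
decomposition groups, completions or Galois theory of local rings. Its local statements
come out at prime ideals of every height.

The same identity gives direct proofs of their four other theorems. One of these extends a
theorem of Serre: if $A^H$ is free over $A^G$ and $W$ is the subgroup generated by the
reflections, then $G=WH$ and $A^W\otimes_{A^G}A^H\simeq A^{W\cap H}$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be any field, $V$ a finite dimensional vector space over $k$, and $G$ a finite
subgroup of $\GL(V)$. The group acts on the graded algebra $A=k[V]$. To a finite dimensional
$kG$-module $M$ one attaches the {\em module of covariants}
$$A^G(M):=(A\otimes_kM)^G,$$
a graded module over the invariant algebra $A^G$. The elements of $G$ that fix a hyperplane
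point-wise are the {\em reflections}, and they generate a normal subgroup $W$.

When $|G|$ is invertible in $k$, one can study covariants by averaging and by Molien's
formula. In the {\em modular} case, where the characteristic divides $|G|$, both tools are
lost, but the reflections still control a good deal. Serre showed that $A$ can be free over
$A^G$ only if $G=W$, see \cite{Benson}. For one-dimensional $M$, Stanley~\cite{Stanley} over
the complex numbers and Nakajima~\cite{Na} in general determined when $A^G(M)$ is free, by
comparing it with $A^W(M)$. Benson and Crawley-Boevey~\cite{BCB} wrote the second Laurent
coefficient at $t=1$ of the Hilbert series of $A^G$ as a sum over reflecting hyperplanes.

Broer and Chuai~\cite{BC} generalized all of these results, as well as Gutkin's Jacobian
criterion~\cite{Gutkin}. For recent applications of their theorems, see \cite{Elmer} and
\cite{HansonS}. The main theorem, from which they obtain the others, is
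\cite[Theorem~5]{BC}. It concerns the map
$$\Phi^G_H:\Hom_{A^H}(A,A^H(M))\to\Hom_{A^G}(A,A^G(M))$$
given, for a subgroup $H<G$, by composition with the relative transfer $\Tr^G_H$. The theorem
says that this map is injective, that its cokernel at a prime ideal of height one depends only
on the inertia subgroups in $G$ and in $H$, and that it is bijective when $H$ contains $W$.
Their proof, the only one we know of, goes from the inertia group to the decomposition group by
the Galois theory of local rings, and from there to $G$ by completing and splitting off
idempotents.

In this article we go from the inertia group $I$ of a prime ideal $\gotP\subset A$ to $G$ in a
single step. Multiplying out one product gives elements $x_j,y_j,d\in A^I$, with
$d\notin\gotP$, such that
$$d\,\omega=\sum_j x_j\Tr^G_I(y_j\omega)$$
for every $I$-invariant $\omega$, see Lemma~\ref{identity}. For $\gotP=(0)$ this identity turns
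$\Phi^G_H$ into an inclusion $D_H\subseteq D_G$ of two lattices in one vector space. For
general $\gotP$ it gives $dD_G\subseteq D_I$. The main theorem follows, see
Theorem~\ref{main}. Its proof can be read directly after subsection~\ref{notation} and
Lemma~\ref{identity}.

The route to the other theorems also becomes shorter. In \cite{BC} the main theorem is
combined with two formulas of Benson and Crawley-Boevey to give a result on Hilbert series
(Theorem~\ref{sinv}). That result gives a statement on bases (Theorem~\ref{tensor}), and a
comparison of the Noether and Dedekind differents then gives the generalization of Serre's
theorem (Theorem~\ref{Serre}). Here Theorem~\ref{tensor} is read off from the identity, and the
equality $G=WH$ in Theorem~\ref{Serre} is its degree zero part. In the last section we also
prove Theorem~\ref{sinv} and the Jacobian criterion (Theorem~\ref{Jacobian}). All five theorems
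are due to Broer and Chuai and keep their numbers from \cite{BC}. No result of \cite{BC} or
\cite{BCB} is used in our proofs.

The ingredients have classical origins. When all inertia groups are trivial and $d=1$, the
$x_j,y_j$ are the Galois coordinates of Chase, Harrison and Rosenberg
\cite[Theorem~1.3]{CHR}. The idea of building them as a product over the group comes from that
theory, see also \cite[VI \S7]{LQ}. Our lemma is an explicit counterpart of the fact that
$A^I$ is \'etale over $A^G$ at $\gotP\cap A^I$ \cite[V \S2]{SGA}, which we do not need. A
similar identity occurs in \cite{BC}, for the localized extension between the decomposition
and inertia groups only, where it is drawn from Galois theory. For $M=k$ the lattice $D_G$ is
Dedekind's inverse different, and its dependence on the reflections alone is well known, see
e.g.\ \cite{FW}. What we add is the observation that the identity can be written down directly
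for the pair $I\leq G$, and that it replaces the rest of the machinery.

As in \cite{BC}, the algebra $A$ need not be a polynomial ring. Except in the Jacobian
criterion, it will be an arbitrary normal graded algebra.

\section{Preliminaries}
\subsection{Notation}\label{notation}
A {\em normal graded algebra} is an integrally closed domain $A=\bigoplus_{i\geq0}A_i$ that is
finitely generated over the field $A_0=k$. We fix such an algebra, with quotient field $L$, a
finite group $G$ of graded $k$-algebra automorphisms of $A$, and a $kG$-module $M$ of finite
dimension $m$. Put
$$N:=A\otimes_kM\ \subseteq\ E:=L\otimes_kM,$$
with the diagonal action, so that $N^H=A^H(M)$ for each subgroup $H\leq G$. Products such as
$AN^H$ denote spans inside $E$, and localizations of submodules of $E$ are taken inside $E$ as
well. The {\em transfer} and the {\em relative transfer} are
$$\Tr^H:=\sum_{\sigma\in H}\sigma:E\to E^H,\qquad
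\Tr^G_H:=\sum_{\sigma H\in G/H}\sigma:E^H\to E^G,$$
and likewise on $L$. They satisfy $\Tr^G=\Tr^G_H\circ\Tr^H$.

For a prime ideal $\gotP\subset A$, the {\em inertia subgroup} $G_i(\gotP)$ consists of the
$\sigma\in G$ with $\sigma(a)\equiv a \bmod \gotP$ for all $a\in A$. Thus
$H_i(\gotP)=H\cap G_i(\gotP)$, and the zero ideal has trivial inertia subgroup. The inertia
subgroups of the prime ideals of height one generate the {\em reflection subgroup} $W$.

We use the following textbook facts. Each $A^H$ is a normal graded algebra, over which $A$ is a
finitely generated module of rank $|H|$, see \cite[Chapter~1]{Benson}. Inverting the non-zero
elements of $A^H$ turns $A$ into $L$ and $A^H$ into $L^H$, because any denominator can be
multiplied by its conjugates. Finally, with $\gotP$ running over the prime ideals of height one,
we have $A=\bigcap_\gotP A_\gotP$, and a finitely generated torsion free $A$-module $X$ is
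reflexive if and only if $X=\bigcap_\gotP X_\gotP$, see \cite[VII \S1 and \S4.2]{Bourbaki}.

\subsection{Hilbert series and the $s$-invariant}
This subsection is needed only for Theorems~\ref{sinv} and~\ref{Jacobian}. Let $n$ be the Krull
dimension of $A$, let $B$ be one of the algebras $A^H$, and let $X$ be a finitely generated
graded $B$-module with Hilbert series $\GF(X;t)=\sum_i\dim_k(X_i)t^i$. The numbers $\deg(X)$,
$\psi(X)$ and the {\em $s$-invariant} $s_B(X)$ are defined by expanding at $t=1$:
\begin{align*}
(1-t)^n\GF(X;t)&=\deg(X)+\psi(X)(1-t)+\cdots,\\
\GF(X;t)/\GF(B;t)&=\rank_B(X)+s_B(X)(t-1)+\cdots.
\end{align*}
If $X$ has a homogeneous basis, then $s_B(X)$ is the sum of the degrees of its members. We have
$\deg(B)>0$ and $\deg(X)=\rank_B(X)\deg(B)$, and for a torsion module $X$
\begin{equation}\label{lengths}
\psi(X)=\sum_\gotp\ell_{B_\gotp}(X_\gotp)\,\psi(B/\gotp),
\end{equation}
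where $\ell$ denotes length and $\gotp$ runs over the homogeneous prime ideals of $B$ of height
one. These standard formulas follow by filtering $X$ with shifts of modules $B/\gotp$, since the
order of the pole of a Hilbert series at $t=1$ is the Krull dimension, see
\cite[Chapter~2]{Benson}.

\begin{theorem}\label{sinv}
(i) If $W\leq K\leq G$, then $s_{A^G}(A^G(M))=s_{A^K}(A^K(M))$. This number is zero when $W$
acts trivially on $M$.

(ii) Let $\gotP$ run over the homogeneous prime ideals of $A$ of height one, and assume that the
inertia subgroups of any two distinct ones intersect trivially. Then
$$s_{A^G}(A^G(M))=\sum_\gotP s_{A^{G_i(\gotP)}}(A^{G_i(\gotP)}(M)).$$
\end{theorem}

We postpone the proof to subsection~\ref{proofsinv}.

\section{A transfer identity}
Everything below rests on the following lemma.

\begin{lemma}\label{identity}
Let $\gotP\subset A$ be any prime ideal and put $I:=G_i(\gotP)$. There are finitely many
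$x_j,y_j\in A^I$ and an element $d\in A^I\setminus\gotP$ such that
\begin{equation}\label{coordinates}
\sum_jx_j\,\sigma(y_j)=
\begin{cases}d&\text{if }\sigma\in I,\\ 0&\text{if }\sigma\in G\setminus I.\end{cases}
\end{equation}
Consequently, for every $\omega$ in $E^I$ or in $L^I$,
\begin{equation}\label{transfer}
d\,\omega=\sum_jx_j\Tr^G_I(y_j\omega).
\end{equation}
\end{lemma}

\begin{proof}
For each $\tau\in G\setminus I$ choose $a_\tau\in A$ with $\tau(a_\tau)-a_\tau\notin\gotP$. The
element
$$\prod_{\tau\in G\setminus I}\ \prod_{\alpha,\beta\in I}
\bigl(\alpha\tau(a_\tau)\otimes1-1\otimes\beta(a_\tau)\bigr)\ \in\ A\otimes_kA$$
is fixed by $I\times I$, so it can be written as $\sum_jx_j\otimes y_j$ with $x_j,y_j\in A^I$.
Apply the ring homomorphism $x\otimes y\mapsto x\sigma(y)$. If $\sigma\notin I$, the factor with
$\tau=\sigma$ and $\alpha=\beta=1$ goes to zero. If $\sigma\in I$, then $\sigma(y_j)=y_j$ and we
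obtain
$$d:=\sum_jx_jy_j=\prod_{\tau,\alpha,\beta}\bigl(\alpha\tau(a_\tau)-\beta(a_\tau)\bigr).$$
Each factor is congruent to $\tau(a_\tau)-a_\tau$ modulo $\gotP$, so $d\notin\gotP$. This proves
(\ref{coordinates}). To get (\ref{transfer}), multiply (\ref{coordinates}) by $\sigma(\omega)$
and sum over the cosets $\sigma I\in G/I$.
\end{proof}

\begin{example}
For $G=\{1,\tau\}$ and $I=1$, with $a=a_\tau$, the identity reads
$$(\tau(a)-a)\,\omega=\tau(a)\Tr^G(\omega)-\Tr^G(a\omega).$$
\end{example}

For Theorems \ref{sinv}--\ref{Serre} we only need the following consequence. Part (ii) is a form
of Speiser's classical lemma on Galois descent. For $m=1$ the modules $A_\gotP N^G$ were studied
by Nakajima~\cite{Na}.

\begin{proposition}\label{span}
(i) For every prime ideal $\gotP\subset A$ we have $A_\gotP N^G=A_\gotP N^{G_i(\gotP)}$.

(ii) The module $N^G$ spans $E$ over $L$, and elements of $N^G$ that are independent over $A^G$
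are independent over $L$.
\end{proposition}

\begin{proof}
(i) With $I=G_i(\gotP)$ we have $N^G\subseteq N^I$, and $dN^I\subseteq AN^G$ by
(\ref{transfer}).

(ii) Take $\gotP=(0)$, so that $I=1$. Then (i) says that $LN^G=E$. Let the $\omega_i\in N^G$ be
independent over $A^G$ and suppose $\sum_ic_i\omega_i=0$, where we may assume $c_i\in A$.
Multiplying by $y_j$ and taking the transfer gives $\sum_i\Tr^G(y_jc_i)\omega_i=0$. So all
$\Tr^G(y_jc_i)$ vanish, and (\ref{transfer}) gives $c_i=0$.
\end{proof}

\section{Freeness theorems of Stanley--Nakajima type}
\subsection{Bases of modules of covariants}
A basis for the covariants of $G$ remains a basis for any subgroup that contains the reflections.

\begin{theorem}\label{tensor}
Let $W\leq K\leq G$ and assume that $A^G(M)$ is a free $A^G$-module. Then each of its bases is
also an $A^K$-basis of $A^K(M)$. In other words, the multiplication map
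$$\mu:A^K\otimes_{A^G}A^G(M)\to A^K(M)$$
is an isomorphism of graded $A^K$-modules.
\end{theorem}

\begin{proof}
By Proposition~\ref{span}(ii), a basis $\omega_1,\ldots,\omega_m$ of $N^G$ is an $L$-basis of
$E$. Write $\omega\in N^K$ as $\sum_ic_i\omega_i$ with $c_i\in L$. The $c_i$ are unique, hence
$K$-invariant. If $\gotP$ has height one, then $G_i(\gotP)\leq K$, so Proposition~\ref{span}(i)
gives
$$\omega\in N^{G_i(\gotP)}\subseteq A_\gotP N^G=\bigoplus_iA_\gotP\,\omega_i.$$
Therefore $c_i\in\bigcap_\gotP A_\gotP=A$, and so $c_i\in A^K$.
\end{proof}

\subsection{Jacobian determinants}
In this subsection $G\leq\GL(V)$ and $A=k[V]$. Choose a basis $v_1,\ldots,v_m$ of $M$. For
elements $\omega_j=\sum_if_{ij}\otimes v_i$ of $E$, put
$\Jac_M(\omega_1,\ldots,\omega_m):=\det(f_{ij})$. Let $J^H_M\subseteq A$ be the $A^H$-span of
these determinants for $\omega_1,\ldots,\omega_m\in N^H$. For such a tuple
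$$\omega_1\wedge\cdots\wedge\omega_m
=\Jac_M(\omega_1,\ldots,\omega_m)\otimes(v_1\wedge\cdots\wedge v_m)$$
is $H$-invariant. So $J^H_M$ lies in the module $A^H_\lambda$ of those $f\in A$ with
$\sigma(f)=\lambda(\sigma)f$ for all $\sigma\in H$, where $\lambda$ is the character of
$(\wedge^mM)^*$.

Given a linear hyperplane $U\subset V$, let $x_U$ be a linear form with kernel $U$, let $G_U$ be
the point-wise stabilizer of $U$, and put $e_U:=s_{A^{G_U}}(A^{G_U}(M))$. For all but finitely
many $U$ we have $G_U=1$ and $e_U=0$.

\begin{theorem}\label{Jacobian}
(i) For each hyperplane $U$ the $A^{G_U}$-module $A^{G_U}(M)$ is free, $e_U$ is a non-negative
integer, and $J_M^{G_U}=A^{G_U}x_U^{e_U}\subseteq A^{G_U}_\lambda$.

(ii) The polynomial $F_M:=\prod_Ux_U^{e_U}$ is a greatest common divisor of $J^G_M$ in $A$.

(iii) For homogeneous $\omega_1,\ldots,\omega_m\in A^G(M)$, with
$\Delta:=\Jac_M(\omega_1,\ldots,\omega_m)$, these conditions are equivalent:

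(a) the $\omega_i$ form an $A^G$-basis of $A^G(M)$;

(b) $\Delta\in k^\times F_M$;

(c) $\Delta\neq0$ and $\sum_i\deg\omega_i=s_{A^G}(A^G(M))$.
\end{theorem}

This will be proved in subsection~\ref{proofjacobian}.

\section{Free extensions and Serre's theorem}
Let $A$ again be any normal graded algebra. An extension $A^G\subset A^H$ is {\em free} if $A^H$
is a free $A^G$-module. A free extension is called {\em Gorenstein}, or a {\em complete
intersection}, if its fibre algebra $k\otimes_{A^G}A^H$ has that property. As in \cite{BC}, we
regard $A^H$ as the module of covariants of a permutation module. Serre's theorem is the case
$H=1$, $A=k[V]$ of part (i) below.

\begin{theorem}\label{Serre}
Assume that the extension $A^G\subset A^H$ is free, and let $W\leq K\leq G$.

(i) We have $G=WH$.

(ii) The multiplication map $A^K\otimes_{A^G}A^H\to A^{K\cap H}$ is an isomorphism. Hence the
extension $A^K\subset A^{K\cap H}$ is free, and $A^{K\cap H}=A^KA^H$.

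(iii) If one of the extensions $A^G\subset A^H$ and $A^K\subset A^{K\cap H}$ is Gorenstein, or a
complete intersection, then so is the other.
\end{theorem}

\begin{proof}
Let $M$ be the permutation module with basis $v_C$, $C\in G/H$, and let $\varepsilon:N\to A$ take
the coefficient of $v_H$. An element $\sum_Ca_C\otimes v_C$ is fixed by $\sigma$ exactly when
$a_{\sigma C}=\sigma(a_C)$ for all $C$. So for each subgroup $S\leq G$ that is transitive on
$G/H$, the $A$-linear map $\varepsilon$ restricts to an isomorphism $N^S\simeq A^{S\cap H}$. In
particular $N^G\simeq A^H$ is free over $A^G$, and Theorem~\ref{tensor} applies.

(i) We get $N^W=A^WN^G$, which in degree zero says that $M^W=M^G$. The dimensions of these two
spaces are the numbers of orbits of $W$ and of $G$ on $G/H$. So $W$ is transitive on $G/H$, that
is, $G=WH$.

(ii) Now $K$ is transitive too, and $\varepsilon$ carries the isomorphism
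$A^K\otimes_{A^G}N^G\simeq N^K$ to the multiplication map in the statement.

(iii) By (ii), the graded algebras $k\otimes_{A^K}A^{K\cap H}$ and $k\otimes_{A^G}A^H$ are
isomorphic.
\end{proof}

\section{The ramification theorem}
We come to the main theorem. For $H\leq G$, let $A$ act on $\Hom_{A^H}(A,A^H(M))$ by
$(b\phi)(a):=\phi(ab)$. Then
$$\Phi^G_H:\Hom_{A^H}(A,A^H(M))\to\Hom_{A^G}(A,A^G(M)),\qquad\phi\mapsto\Tr^G_H\circ\phi,$$
is $A$-linear. We denote its cokernel by $C^G_H$. The statement below is \cite[Theorem~5]{BC},
except that there $\gotP$ is required to have height one.

\begin{theorem}\label{main}
Let $H\leq G$, and let $\gotP\subset A$ be any prime ideal.

(i) The source and the target of $\Phi^G_H$ are reflexive $A$-modules. The map $\Phi^G_H$ is
injective and generically bijective. It is bijective at $\gotP$ whenever
$H_i(\gotP)=G_i(\gotP)$.

(ii) If $W\leq K\leq G$, then $\Phi^G_K$ is bijective.

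(iii) The $A_\gotP$-modules $\bigl(C^G_H\bigr)_\gotP$ and
$\bigl(C^{G_i(\gotP)}_{H_i(\gotP)}\bigr)_\gotP$ are isomorphic, and so have equal lengths.
\end{theorem}

\begin{proof}
For each subgroup $H\leq G$ define an $A$-submodule of $E$ by
$$D_H:=\{\omega\in E;\ \Tr^H(a\omega)\in N\text{ for all }a\in A\}.$$
Since $\Tr^G=\Tr^G_H\circ\Tr^H$, we have $N\subseteq D_H\subseteq D_G\subseteq E$.

(1) We first identify $\Phi^G_H$ with the inclusion $D_H\subseteq D_G$. Apply
Lemma~\ref{identity} to the group $H$ and the zero ideal, and divide by $d$. This gives
$u_j\in L$ and $w_j\in A$ with $\sum_ju_j\sigma(w_j)=\delta_{\sigma,1}$ for $\sigma\in H$.
Applying $\sigma^{-1}$ shows that the same holds with $u_j$ and $w_j$ interchanged. Hence, for
$\omega\in E$ and $a\in L$,
\begin{equation}\label{dual}
\omega=\sum_ju_j\Tr^H(w_j\omega),\qquad a=\sum_j\Tr^H(au_j)\,w_j.
\end{equation}
By the first formula, the $A$-linear map
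$$\theta_H:D_H\to\Hom_{A^H}(A,N^H),\qquad\theta_H(\omega)(a):=\Tr^H(a\omega),$$
is injective. Given $\phi\in\Hom_{A^H}(A,N^H)$, extend it by localization to an $L^H$-linear map
$L\to E^H$, and put $\omega:=\sum_ju_j\phi(w_j)$. By the second formula,
$$\Tr^H(a\omega)=\sum_j\Tr^H(au_j)\,\phi(w_j)=\phi(a)\qquad(a\in A).$$
So $\omega\in D_H$ and $\theta_H(\omega)=\phi$. Thus $\theta_H$ is bijective, and so is
$\theta_G$. As $\Phi^G_H\circ\theta_H$ is the restriction of $\theta_G$ to $D_H$, we have the
desired identification. In particular $\Phi^G_H$ is injective and $C^G_H\simeq D_G/D_H$. This is
a torsion module, because $E/N$ is one, so $\Phi^G_H$ is generically bijective.

(2) Next we localize at $\gotP$. Put $I:=G_i(\gotP)$ and take $x_j,y_j,d$ from
Lemma~\ref{identity}. For $\omega\in D_G$ and $a\in A$, identity (\ref{transfer}) applied to
$\Tr^I(a\omega)$ gives
$$\Tr^I(ad\omega)=d\Tr^I(a\omega)=\sum_jx_j\Tr^G(y_ja\omega)\in N.$$
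So $dD_G\subseteq D_I\subseteq D_G$, with $d\notin\gotP$. The same argument applies to $H$, and
therefore
$$(D_G)_\gotP=(D_{G_i(\gotP)})_\gotP,\qquad(D_H)_\gotP=(D_{H_i(\gotP)})_\gotP.$$
Taking quotients proves (iii) and the last assertion of (i).

(3) It remains to prove reflexivity and (ii). By (\ref{dual}) we have $D_H\subseteq\sum_ju_jN$,
so $D_H$ is finitely generated. Let $\gotP$ now run over the prime ideals of height one, and let
$\omega\in\bigcap_\gotP(D_H)_\gotP$. The ideal $\{c\in A;\ c\omega\in D_H\}$ lies in no prime
ideal of height one. Given $\gotP$, prime avoidance yields an element $c$ of this ideal outside
all $\sigma(\gotP)$, $\sigma\in H$. Then $b:=\prod_{\sigma\in H}\sigma(c)$ belongs to the ideal
and to $A^H\setminus\gotP$, and
$$b\Tr^H(a\omega)=\Tr^H(ab\omega)\in N\qquad(a\in A).$$
Hence $\Tr^H(a\omega)\in\bigcap_\gotP N_\gotP=N$, that is, $\omega\in D_H$. So
$D_H=\bigcap_\gotP(D_H)_\gotP$ is reflexive, for every $H\leq G$. If $K\geq W$, then
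$K_i(\gotP)=G_i(\gotP)$ for all $\gotP$ of height one. By (2) we have
$(D_K)_\gotP=(D_G)_\gotP$ for these $\gotP$, and intersecting gives $D_K=D_G$.
\end{proof}

\begin{remark}
The proof uses neither the grading nor the finiteness of $A$ over $A^G$. Steps (1) and (2) are
valid for a finite group of automorphisms of any $k$-algebra that is a domain, and step (3) as
soon as that domain is noetherian and integrally closed.
\end{remark}

\subsection{Proof of Theorem~\ref{sinv}}\label{proofsinv}
The $s$-invariant measures how far the covariants are from generating $N$ in codimension one. The
first equality below is a graded version of the familiar rule that pulling back a vector bundle
along a finite map multiplies its degree by the degree of the map.

\begin{proposition}\label{defect}
With $\gotP$ running over the homogeneous prime ideals of $A$ of height one,
\begin{align*}
\deg(A)\,s_{A^G}(N^G)&=\psi(N/AN^G)\\
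&=\sum_\gotP\ell_{A_\gotP}\bigl(N_\gotP/A_\gotP N^{G_i(\gotP)}\bigr)\,\psi(A/\gotP).
\end{align*}
\end{proposition}

\begin{proof}
The second equality follows from (\ref{lengths}) and Proposition~\ref{span}. For the first, put
$B:=A^G$. By Proposition~\ref{span}(ii), $E$ has an $L$-basis of homogeneous elements of $N^G$.
Let $e_1,\ldots,e_m$ be their degrees, $e:=\sum_ie_i$, and let $F$ be their $B$-span. By the same
proposition $T:=N^G/F$ is a torsion $B$-module, and hence so is $T':=AN^G/AF$. From
\begin{align*}
\GF(N^G;t)&=\GF(B;t)\textstyle\sum_it^{e_i}+\GF(T;t),\\
\GF(N/AF;t)&=\GF(A;t)\textstyle\sum_i(1-t^{e_i})
\end{align*}
we read off that $s_B(N^G)=e-\psi(T)/\deg(B)$ and $\psi(N/AF)=e\deg(A)$.

Let $\gotp\subset B$ be a prime ideal of height one. Then $A_\gotp$ and $(N^G)_\gotp$ are free
over the discrete valuation ring $B_\gotp$, the first of rank $|G|$. A basis of $(N^G)_\gotp$ is
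independent over $L$, by Proposition~\ref{span}(ii), so multiplication identifies
$A_\gotp\otimes_{B_\gotp}(N^G)_\gotp$ with $(AN^G)_\gotp$. It follows that
$T'_\gotp\simeq A_\gotp\otimes_{B_\gotp}T_\gotp$ is a direct sum of $|G|$ copies of $T_\gotp$. So
$\psi(T')=|G|\psi(T)$ by (\ref{lengths}). Since $\deg(A)=|G|\deg(B)$, we conclude that
\begin{align*}
\deg(A)\,s_B(N^G)&=e\deg(A)-|G|\psi(T)\\
&=\psi(N/AF)-\psi(T')=\psi(N/AN^G).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sinv}]
(i) The sum in Proposition~\ref{defect} is the same for $K$ as for $G$, since
$K_i(\gotP)=G_i(\gotP)$. If $W$ acts trivially on $M$, then $N^{G_i(\gotP)}$ contains
$1\otimes M$ and every term vanishes.

(ii) Apply Proposition~\ref{defect} to the group $I=G_i(\gotP)$. Its inertia subgroup is $I$ at
$\gotP$ and is trivial at the other prime ideals in the sum, which therefore contribute zero. So
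$\deg(A)\,s_{A^I}(N^I)$ is exactly the term of $\gotP$ in the sum for $G$.
\end{proof}

\begin{example}
Take $M=kG$ in Theorem~\ref{sinv}(ii). For each subgroup $H$, the graded $A^H$-module $N^H$ is a
direct sum of $|G/H|$ copies of $A$. So
$$\frac{s_{A^G}(A)}{|G|}=\sum_\gotP\frac{s_{A^{G_i(\gotP)}}(A)}{|G_i(\gotP)|}.$$
As Broer and Chuai point out, this is the formula of Benson and Crawley-Boevey~\cite{BCB}. In
\cite{BC} it is needed to prove Theorem~\ref{sinv}, whereas the argument above proves it anew.
\end{example}

\subsection{Proof of Theorem~\ref{Jacobian}}\label{proofjacobian}
Let $A=k[V]$. If $\gotP$ has height one and $1\neq\sigma\in G_i(\gotP)$, then $\gotP$ contains a
non-zero linear form $\sigma(z)-z$, so $\gotP=(x_U)$ for some hyperplane $U$. The inertia
subgroup of $(x_U)$ is $G_U$. Two distinct hyperplanes span $V$, so their point-wise stabilizers
intersect trivially. Thus Theorem~\ref{sinv}(ii) gives
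\begin{equation}\label{sum}
s_{A^G}(N^G)=\sum_Ue_U.
\end{equation}
In step (2) below we translate along $U$. This idea is taken from \cite{BC}, where it is used
geometrically and is credited to Nakajima. For the freeness in (i), see also Hartmann and
Shepler~\cite{HartmannS}.

\begin{proof}[Proof of Theorem~\ref{Jacobian}]
(1) We begin with the usual application of Cramer's rule. Suppose that the determinant of
$\omega_1,\ldots,\omega_m\in N^H$ is non-zero and divides, in $A$, every element of $J^H_M$. Then
the $\omega_i$ form an $L$-basis of $E$. The coordinates of any $\omega\in N^H$ are $H$-invariant
by uniqueness, and they lie in $A$ by Cramer's rule. So the $\omega_i$ form an $A^H$-basis of
$N^H$.

(2) We prove (i). Put $I:=G_U$ and $\gota:=AJ^I_M$. This ideal is generated by determinants of
tuples of homogeneous elements of $N^I$, and it is non-zero by Proposition~\ref{span}(ii). Choose
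coordinates $z_1=x_U,z_2,\ldots,z_n$ on $V$, and new variables $t=(t_2,\ldots,t_n)$ fixed by $I$.
For $\sigma\in I$ all $\sigma(z_i)-z_i$ lie in $kz_1$, so the substitution
$$f\mapsto f(z_1,z_2+t_2,\ldots,z_n+t_n)$$
commutes with $I$. It therefore maps $N^I$ into $N^I[t]$ and, as the determinant is multilinear,
$\gota$ into $\gota[t]$. Replacing $t_i$ by $t_i-z_i$ preserves $\gota[t]$, so
$$f(z_1,t_2,\ldots,t_n)\in\gota[t]\qquad\text{for all }f\in\gota.$$
If the monomial $z_1^{b_1}\cdots z_n^{b_n}$ occurs in a homogeneous $f\in\gota$, then the
coefficient of $t_2^{b_2}\cdots t_n^{b_n}$ shows that $z_1^{b_1}\in\gota$. Hence $\gota=(z_1^e)$
for some integer $e\geq0$, and some tuple of homogeneous elements of $N^I$ has its determinant in
$k^\times z_1^e$. By (1) this tuple is a basis of $N^I$. Its degrees add up to $e$, so $e=e_U$
and $J^I_M=A^Ix_U^{e_U}$.

(3) We prove (ii). The ideal $A_\gotP J^H_M$ is generated by the determinants of all tuples from
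$A_\gotP N^H$. So for $\gotP$ of height one, Proposition~\ref{span}(i) gives
$$A_\gotP J^G_M=A_\gotP J^{G_i(\gotP)}_M=A_\gotP F_M.$$
The second equality follows from (i) if $\gotP=(x_U)$; for any other $\gotP$ both of its sides
are $A_\gotP$. Since $A$ is factorial, $F_M$ is a greatest common divisor of $J^G_M$.

(4) We prove (iii). If (a) holds, then $\Delta$ generates $J^G_M$, and (ii) gives (b). Conversely,
(b) implies (a) by (ii) and step (1). Finally, $F_M$ always divides $\Delta$ and has degree
$s_{A^G}(N^G)$ by (\ref{sum}), while a non-zero $\Delta$ has degree $\sum_i\deg\omega_i$. So (b)
and (c) are equivalent.
\end{proof}

\end{document}
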